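# No tricritical point in a two-dimensional mixture of $k$-core and spiral vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spiral model is a two-dimensional culling model with a discontinuous percolation transition. Cao and Schwarz argued heuristically that the transition becomes continuous once any positive fraction of the vertices obey a less constraining $k$-core rule. We prove this for $k\le2$, exactly the values for which the $k$-core rule is weaker than the spiral rule. Whenever the fraction $g$ of spiral vertices is less than one, the percolation probability and the density of surviving vertices are continuous functions of the parameters. The critical line is continuous and ends at the transition of the pure spiral model. The mixture therefore has no tricritical point.

## I. Introduction

In a culling model, sites are occupied at random and those that violate a local constraint are removed until none do. The basic example is $k$-core percolation [1]. On random graphs its transition is continuous for $k\le2$ and discontinuous for $k\ge3$, and a mixture of $k=2$ and $k=3$ vertices has a tricritical point [2,3].

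In two dimensions, the best understood discontinuous transition is that of the spiral model. Toninelli and Biroli [4] showed that it occurs at the directed percolation threshold $p_c^{DP}$. They proved the discontinuity assuming a crossing estimate for critical directed percolation, of the kind later established in [5]; see also [6].

Cao and Schwarz [3] asked whether a mixture of spiral and $k$-core vertices has a tricritical point. They proposed instead a line of continuous transitions that ends at a discontinuous one only when all vertices are spiral vertices. Their evidence was a heuristic argument about finite clusters, with simulations of a related model. We know of no proof for any nontrivial mixture.

The proposal resembles the Imry–Ma rounding of first-order transitions by disorder [7], but the proof of that effect needs a free energy. Rounding has also been argued and observed for pinned planar interfaces [8]. Bootstrap percolation with sites that never change state was introduced in [9]. General criteria for continuity in dependent planar percolation [10,11] do not apply here. They need reflection symmetry, which the spiral rule lacks, and [11] also needs a decay of correlations that is not known in advance.

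Here we prove the proposal for $k\le2$. The heuristic in [3] assumes that the $k$-core rule is less constraining than the spiral rule and uses $k=3$ as its example. That assumption holds only for $k\le2$, since a directed path satisfies the spiral rule with two neighbors per site. We do not treat $k=3$.

The proof shows that percolation implies a finite-size criterion, and it has three parts. First, two stable voids can be joined at little cost, because $k$-core vertices repair the junction. Second, long stable void boundaries must be common, since otherwise nucleation would produce voids on all scales. Third, such boundaries can be assembled into large finite clusters. We borrow internally emptied sets from [12], gluing by local modification from [13], and the exploration of an extremal crossing from Russo–Seymour–Welsh theory (see [14], and [15] for independent models without reflections).

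Section II defines the model and states the result. Section III treats the joining of voids, Section IV completes the proof, and Section V discusses its scope.

## II. The hybrid $k$-core/spiral model

### A. Definitions and result

Two sites of $\mathbb Z^2$ are *neighbors* if their $\ell^\infty$ distance is 1, and *adjacent* if their Euclidean distance is 1. An *edge* is the segment between adjacent sites, and a *plaquette* is the set of corners of a unit square. Paths and components refer to adjacency, while $*$-paths and $*$-components refer to the eight neighbors. Segments between neighbors can cross only as the two diagonals of a plaquette. We write $\partial F$ for the sites outside $F$ adjacent to $F$, and $\Lambda_n(x)=x+[-n,n]^2$. Distances are in $\ell^\infty$ unless stated otherwise.

Fix $k\in\{0,1,2\}$. Independently, each site is empty with probability $1-p$, a spiral site with probability $pg$, and a $k$-core site, or *anchor*, with probability $\eta=p(1-g)$. A set $S$ *supports* a site $x$ in the following two cases:

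- $x$ is an anchor with at least $k$ neighbors in $S$;
- $x$ is a spiral site, and $S$ meets both $x+N$ and $x-N$, for $N=\{(0,1),(1,1)\}$ or for $N=\{(1,0),(1,-1)\}$.

A set is *stable* if it supports all its sites. Culling leaves the largest stable set, the *core* $\mathcal C$. Let $\phi(p,g)=P(0\in\mathcal C)$, let $\theta(p,g)$ be the probability that $0$ lies in an infinite $*$-component of $\mathcal C$, and let $p_c(g)=\inf\{p:\theta(p,g)>0\}$.

**Theorem.** *Let $k\le2$.*

*(i) The functions $\theta$ and $\phi$ are continuous on $[0,1]\times[0,1)$. In particular, $\theta(p_c(g),g)=0$ for every $g<1$.*

*(ii) For $g<1$ and every $p$, almost surely each site of the core belongs to a finite stable set.*

*(iii) The function $p_c$ is continuous and nondecreasing on $[0,1]$, with $p_c(1)=p_c^{DP}$.*

Parts (i) and (ii) use the following properties of the rules.

- **(P1)** Support is increasing in $S$ and in the state of $x$, for the order empty $<$ spiral $<$ anchor.
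- **(P2)** The rules are invariant under translations and quarter turns.
- **(P3)** If $x,u,y,v$ are the corners of a plaquette in cyclic order and $u,v\in S$, then whether $S$ supports $x$ does not depend on $y$. We call $y$ *redundant* for $x$.
- **(P4)** An anchor with two neighbors in $S$ is supported.

Since the states are totally ordered, the Harris inequality holds [14]. So does the square-root trick: if a union of $N$ increasing events has probability at least $1-\varepsilon$, then one of them has probability at least $1-\varepsilon^{1/N}$.

### B. Voids

Let $B\subset D\subset\mathbb Z^2$. We cull with the *seed* $B$ emptied and the sites outside the *domain* $D$ kept present, or *wired*. Call $S$ *admissible* for $(D,B)$ if $S\supset D^c$, $S\cap B=\emptyset$, and $S$ supports every site of $S\cap D$. Let $C(D,B)$ be the largest admissible set. The sites outside it are *vacated*. The *void* $V(D,B)$ is the union of the components of the vacated set that meet $B$. It increases with $D$ and $B$ and decreases with the states.

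A set $F$ is *blocked in* $D$ if $\partial F\subset C(D,F\cap D)$. This is an increasing event that depends only on the states in $D\setminus F$. A set blocked in $D$ is blocked in every smaller domain.

**Lemma 1.** *(a) If $F$ is a union of components of the vacated set of $(D,B)$, then $F$ is blocked in $D$, and all of $F$ is vacated in $(F,B\cap F)$.*

*(b) If $B\subset F\subset D$, and $F$ is blocked in $D$ and vacated in $(F,B)$, then $F$ is such a union.*

*Proof.* (a) Let $S=C(D,B)$. Then $\partial F\subset S\subset C(D,F)$, so $F$ is blocked. Put $S'=C(F,B\cap F)\cap F$. Let $x\in S'$, and let $y\notin F\cup S$ be a neighbor of $x$. Since $y\notin\partial F$, it is diagonal to $x$, and the other two corners of their plaquette lie in $\partial F\subset S$. So $y$ is redundant. Hence $S\cup S'$ is admissible for $(D,B)$, and $S'=\emptyset$.

(b) By monotonicity $F$ is vacated in $(D,B)$. Hence $C(D,B)=C(D,F)\supset\partial F$. ∎

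Call a law *favorable* if it is the product law conditioned on an increasing event. By the Harris inequality, a favorable law gives each increasing event at least its product probability. Lemma 1 shows that $\{V(D,B)=F\}$ is the intersection of an event determined by the states in $F$ with an increasing event determined by the states off $F$. This gives the following rule, which we use repeatedly.

> *Exploration.* If the law off $B$ is favorable and we reveal $F=V(D,B)$ and the states in $F$, then the law off $F$ is favorable, and $F$ is blocked in $D$.

### C. Arcs

The *contour* of a finite connected set $F$ is the Jordan curve that separates it from the infinite $*$-component of its complement. It follows the sides of the unit squares centered at sites of $F$ and keeps $F$ on its left. We round its corners so that it meets no segment between two neighbors outside $F$.

An *arc in* $W$ is a piece of the contour of a finite connected set blocked in $W$. The existence of an arc with prescribed geometric properties is an increasing event.

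**Lemma 2.** *Let $D\subset W$. Consider a Jordan curve made of an arc in $W$ and of parts of edges whose endpoints lie outside $D$. Let $\Omega$ be the side of the curve to the right of the arc. If $B\cap\Omega=\emptyset$, then $V(D,B)\cap\Omega=\emptyset$.*

*Proof.* Let the arc belong to the contour of $F$, and put $S=C(W,F\cap W)\cap D\cap\Omega$. A segment between two neighbors in $D\setminus F$ does not cross the curve, so $S\cup D^c$ is admissible for $(D,B)$. A path in $D$ can enter $\Omega$ only by crossing the arc. It then lands in $\partial F\cap D\cap\Omega\subset S$. ∎

### D. Finiteness of voids

From here through Section IV C, we assume that $p<1$, $g<1$ and $\theta(p,g)>0$.

**Lemma 3.** *For every $n$, the void $V(\mathbb Z^2,\Lambda_n)$ is almost surely finite.*

*Proof.* Suppose not. The box $\Lambda_n$ is empty with positive probability, independently of this void. By ergodicity, the number of infinite components of $\mathbb Z^2\setminus\mathcal C$ is then an almost sure constant $N\ge1$. If $N$ is finite, emptying a box that meets all of them leaves exactly one, by Lemma 1(a). So $N\in\{1,\infty\}$.

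To *fill* $\Lambda_m$, turn its sites into anchors and empty the sites of $\Lambda_{m+1}\setminus(\Lambda_m\cup\mathcal C)$. The new core is exactly $\mathcal C\cup\Lambda_m$. Indeed, any further sites would lie outside $\Lambda_{m+1}$, and together with $\mathcal C$ they would have been stable before. Filling maps events of positive probability to events of positive probability.

We now use Zhang's argument [14]. By the square-root trick and (P2), for large $m$ the following holds with positive probability. Outside $\Lambda_m$, infinite $*$-paths in $\mathcal C$ leave the top and bottom sides, and infinite paths in $\mathcal C^c$ leave the left and right sides. After filling, the last two paths lie in different components. So $N=\infty$.

Thus some box meets three infinite components of $\mathcal C^c$ with positive probability. Fill it. By planar duality, the core now contains the box and three infinite $*$-paths attached to it that are not $*$-connected outside it. The counting argument of Burton and Keane [16] shows that this event has probability zero. ∎

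## III. Joining two voids

Let $F$ be a blocked set and add a seed $B$ next to it. We first let the seed grow with the old boundary wired, which gives
$$G=V(D',B),\qquad D'=\big(D\setminus(F\cup\partial F)\big)\cup B. \tag{1}$$
Releasing the old boundary could start an avalanche where $F$ and $G$ meet. We show that anchors stop it within a bounded distance, with high probability.

### A. The junction

**Lemma 4.** *Let $D$ be finite, and let $F\subset D$ be connected and blocked in $D$. Let $B$ be finite and disjoint from $F$. Suppose that $B$ is connected by edges and by diagonals of plaquettes whose other two corners lie in $F$. Let $T$ be a connected set at distance $d\ge3$ from $F\cup G$, and let $T'$ consist of the sites within distance $d-2$ of $T$.*

*(a) There is a set $Z$ of at most 18 sites, determined by $F,G,T$ and each adjacent to $F\cup G$, such that $V((D\cup B)\setminus Z,F\cup G)$ misses $T'$.*

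*(b) Suppose also that $F$ and $T$ have diameter greater than $\operatorname{diam}G+2$, and that no site outside $F\cup G$ lies on all $*$-paths from $G$ to $T$ that avoid $F$. Then there is a set $Z^+$ of at most 54 sites outside $F\cup G$, determined by $F,G,T$, with the following properties. Each is joined to $G$ by a $*$-path of at most two steps avoiding $F$. If all are anchors, then $V(D\cup B,F\cup G)$ misses $T'$.*

*Proof.* Let $M$ consist of the sites outside $F\cup G$ that are adjacent to both $F$ and $G$, or that lie in a plaquette meeting both. Let $I$ be the $*$-component of $T$ in the complement of $F\cup G\cup M$. Then $I\supset T'$. Let $Z$ be the set of sites of $M$ with a neighbor in $I$.

*Size of $Z$.* Suppose that $Z$ contains three sites, no two of them neighbors. Link each of them to $F$, to $G$ and to $I$. Use an edge whenever possible, and otherwise a diagonal. For $F$ and $G$, take that diagonal in a plaquette meeting both sets. Connect $F$ by edges, $G$ as in the hypothesis, and $I$ by edges and diagonals.

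We check that the links cross nothing. The diagonal opposite to a link to $F$ or $G$ has an endpoint in $F\cup G$, so it is not used by $I$. The diagonal opposite to a link to $I$ has no endpoint in $I$, since otherwise an edge was available. The diagonals used by $G$ lie in plaquettes contained in $F\cup G$. Finally, no plaquette contains two of the three sites.

We obtain a planar $K_{3,3}$ minor, which is impossible. So $Z$ is covered by two $3\times3$ blocks, and $|Z|\le18$.

*(a)* Put $S_1=C(D,F)$, $S_2=C(D',B)$ and $S=(S_2\cap I)\cup Z$. The set $S_2$ contains every site adjacent to $F\cup G$. By Lemma 1(a), a site outside $G$ that is vacated in $(D',B)$ is also vacated in $(D,F)$. Hence $S_1\setminus G\subset S_2$. All neighbors of a site of $I$ lie in $I\cup Z\cup F\cup G$.

We claim that $S$ supports each $x\in S_2\cap I\cap D$. If $x\notin\partial F$, then $S_2$ supports $x$, and the only neighbors of $x$ in $S_2\setminus S$ lie in $F$. If $x\in\partial F$, then $S_1$ supports $x$, and the only neighbors of $x$ in $S_1\setminus S$ lie in $G$. In both cases, since $x\notin M$, such a neighbor is diagonal to $x$ and the other two corners lie outside $F\cup G$. These corners are adjacent to $F\cup G$, so they belong to $S$. The lost neighbor is therefore redundant, which proves the claim.

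Thus $S$ survives when $Z$ is wired and $F\cup G$ is emptied. A path can enter $I$ only from $Z\subset S$, or from $F\cup G$, in which case it lands in $S$. This proves (a).

*(b)* Let $x\in Z$. If $x$ has two neighbors outside $F\cup G$ that are neighbors of each other, add one such pair to $Z$. Call the resulting set $Z^+$. By (P4), three such anchors support one another. It suffices to show that every remaining $x\in Z$ has two neighbors in $S$.

Let $y\in I$ be a neighbor of such an $x$. Let $a,b$ be the two sites next to $y$ in the ring of eight neighbors of $x$. Both lie in $F\cup G$ and are adjacent to $y$, so $y\in S$. We are therefore done unless $y$ is the only neighbor of $x$ in $I\cup Z$.

In that case $a,b$ lie both in $F$ or both in $G$, because $y\notin M$. Close the path $a,y,b$ to a Jordan curve within that set. The other neighbors of $y$ outside $F\cup G$ are not neighbors of $x$, so they lie on the far side of the curve from $x$. Hence so does $T$.

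If $a,b\in F$, then $G$ lies on the side of $x$, and $y$ separates $G$ from $T$. If $a,b\in G$, then $F$ lies on the side of $x$, and a curve of diameter at most $\operatorname{diam}G+2$ separates $F$ from $T$. Both contradict the hypotheses. ∎

### B. Repair by anchors

**Lemma 5.** *For every $\varepsilon>0$ there is $\rho$ with the following property. Let $D$ be finite and $F\subset D$ connected. Suppose that the law off $F$ is favorable and that $F$ is almost surely blocked in $D$. Let $B\subset D\setminus F$ be connected and adjacent to $F$, and let $T$ be connected. If $F$ and $T$ have diameter greater than $\rho$, then, with $G$ as in (1),*
$$P\big(\operatorname{dist}(T,F\cup G)>\rho\ \text{ and }\ V(D,F\cup B)\cap T\ne\emptyset\big)\le\varepsilon .$$

*Proof.* Choose $m$ with $(1-\eta^{54})^m\le\varepsilon/36$. By Lemma 3, choose radii $r_1<\dots<r_{m+1}$ such that
$$P\big(V(\mathbb Z^2,\Lambda_{r_t})\not\subset\Lambda_{r_{t+1}-2}\big)\le\frac{\varepsilon}{36m}.$$
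Put $\rho=20(r_{m+1}+5)$.

Reveal $G$, and suppose that the distance from $T$ to $F\cup G$ exceeds $\rho$. Wire the set $Z$ of Lemma 4(a), whose sites we call *defects*. Replace $D$ by $D\setminus Z$, and $F$ by the void of $F\cup G$ in this domain.

We return the defects to the domain one at a time. Between steps, $F$ is connected and blocked in $D$, and the law off $F$ is favorable. Each remaining defect $z$ is adjacent to $F$. It is treated in two stages.

*Relocation.* If no $*$-path avoiding $F$ joins $z$ to $T$, return $z$ to $D$ and replace $F$ by its void. The $*$-component of $T$ in the complement of $F$ is unaffected, and we are done with $z$.

Otherwise, let $y$ be the last site common to all such paths, possibly $z$ itself. It is adjacent to $F$, since a path can be rerouted around any other site. Return $z$ to $D$, wire $y$, and replace $F$ by its void. The $*$-component $J$ of $T$ in the complement of the old $F\cup\{y\}$ has no neighbors outside $J\cup F\cup\{y\}$. So its surviving sites still survive, and the new void avoids $J$. Rename $y$ as $z$. No other site now separates $z$ from $T$.

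*Trials.* In trial $t=1,\dots,m$, let $B_t$ be the $*$-component of $z$ in $\Lambda_{r_t}(z)\setminus F$. Reveal the set $G_t$ given by (1) with seed $B_t$. If $G_t\not\subset\Lambda_{r_{t+1}-2}(z)$, declare failure. Otherwise Lemma 4(b) applies, and we inspect $Z^+$. If all its sites are anchors, declare success, and replace $D$ by $D\cup B_t$ and $F$ by $V(D\cup B_t,F\cup G_t)$. If not, go to the next trial.

After an unsuccessful trial, $G_t\cup Z^+\subset B_{t+1}$. So at the start of each trial the law off $F\cup B_t$ is favorable. Since $G_t\subset V(\mathbb Z^2,\Lambda_{r_t}(z))$, the conditional probability that $G_t$ is too large is at most $\varepsilon/(36m)$. Given $G_t$, the inspection succeeds with probability at least $\eta^{54}$. Thus a defect fails to be repaired with probability at most $\varepsilon/18$.

With probability at least $1-\varepsilon$, all defects are repaired. Each repair brings $F$ at most $r_{m+1}+5$ closer to $T$, so the final $F$ misses $T$. It contains the original $F\cup B$ and is blocked in a domain containing the original $D$. It therefore contains the original $V(D,F\cup B)$. ∎

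## IV. Tricriticality in the hybrid model?

### A. Nucleation forces long arcs

Let $\mathcal A_r$ be the event that some arc in $\Lambda_{100r}$ of diameter at least $r/4$ starts in $[-2r,2r]^2$.

**Proposition 6.** $\limsup_{r\to\infty}P(\mathcal A_r)=1$.

*Proof.* Suppose that $P(\mathcal A_r)\le1-c$ for some $c>0$ and all large $r$. Fix a large integer $K$ and put $R=Kr$. Say that the seed $\Lambda_{2r}(x)$ *escapes* if
$$V(\Lambda_{200R}(x),\Lambda_{2r}(x))\not\subset\Lambda_{R/2}(x),$$
and let $e_r$ be the probability of escape.

*Seeds escape with probability at least of order $1/K$.* Let $D=\Lambda_{100R}$ and $F=V(D,\Lambda_r)$. With probability at least $1-e_r$ we have $F\subset\Lambda_R$. As long as $F\subset\Lambda_R$, let $x$ be a rightmost site of $F$, let $B$ consist of the $r$ sites to its right, and replace $F$ by $V(D,F\cup B)$.

At each step, the set $G$ of (1) lies in $\Lambda_{R/2}(x)$ with conditional probability at least $1-e_r$. Apply Lemma 5 with $T=\Lambda_{2R-1}^c$. For large $r$, the new $F$ lies in $\Lambda_{2R-1}$ with conditional probability at least $1-e_r-\varepsilon$.

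After at most $K$ steps, $F$ leaves $\Lambda_R$, and its contour realizes $\mathcal A_R$. Hence $c\le(K+1)(e_r+\varepsilon)$. Taking $\varepsilon=c/(2K+2)$ gives
$$e_r\ge \frac{c}{2K+2}\quad\text{for all large } r. \tag{2}$$

*Spontaneous voids multiply.* Let $E_r$ be the event that the vacated set of $(\Lambda_{400r},\emptyset)$ has a component of diameter at least $r/4$ that meets $\Lambda_r$. Put $q_r=P(E_r)$, which is positive. For $x\in\Lambda_{R/2}$, write $E_r(x)$ and $\mathcal A_r(x)$ for the translated events.

Suppose that $E_r(x)$ holds and $\mathcal A_r(x)$ fails. Let $F$ be the component of the vacated set of $(\Lambda_{400R},\emptyset)$ containing the component given by $E_r(x)$. It is blocked in $\Lambda_{400R}$, and hence in $\Lambda_{100r}(x)$. Its contour must therefore avoid the square $x+[-2r,2r]^2$. Since $F$ meets this square,
$$\text{the contour of $F$ surrounds }\Lambda_{2r}(x). \tag{3}$$
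Suppose that the seed $\Lambda_{2r}(x)$ also escapes. By Lemma 2 its void stays inside the contour of $F$. So $F$ has diameter at least $R/4$, and $E_R$ holds.

These three events are decreasing. By the Harris inequality and (2), they occur together with probability at least $q_rc^2/(2K+2)$. Let $x$ range over $\Lambda_{R/2}\cap(801r\,\mathbb Z)^2$. There are between $(K/2000)^2$ and $K^2$ such points, and their events $E_r(x)$ are independent. Inclusion–exclusion gives
$$q_{Kr}\ge\Big(\frac K{2000}\Big)^2\frac{c^2}{2K+2}\,q_r-K^4q_r^2\ \ge\ 3q_r-K^4q_r^2,$$
provided $K$ is large enough. So $q_{Kr}\ge2q_r$ whenever $r$ is large and $q_r\le K^{-4}$. It follows that $q_r>K^{-4}$ for arbitrarily large $r$.

For such $r$, statement (3) with $x=0$ holds with probability at least $cK^{-4}$. Since $F\cap\mathcal C=\emptyset$, no infinite $*$-component of $\mathcal C$ then meets $\Lambda_{2r}$. But $\theta>0$ and ergodicity imply that this probability tends to zero. ∎

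### B. Long arcs confine voids

Below, "w.h.p." means with probability tending to one along a sequence of scales for which $P(\mathcal A_r)\to1$. We pass to subsequences freely. The length $h$ will be a fixed multiple of $r$.

**Proposition 7.** *There is a unit vector $\nu$ such that the following holds w.h.p. for all $D\subset\Lambda_{1000h}$ and all connected $B\subset D$. The void $V(D,B)$ lies in the smallest rectangle containing $B$ with sides parallel and perpendicular to $\nu$, enlarged by $10h$ on each side.*

*Proof.* In this proof distances are Euclidean and measured in units of $h$. We identify plane regions with the sites they contain, and segments with lattice paths that follow them.

All arcs used come from those of $\mathcal A_r$ by quarter turns and translations of length at most $20r$. They are therefore arcs in $\Lambda_{50r}$, which contains the rectangle $Q$ below.

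**Step 1. A local event suffices.** In suitably rotated coordinates, let
$$Q=[x_0,4]\times[0,1],\qquad H=\{x\le\ell(y)\},$$
where $-3\le x_0<0$ and $\ell$ is affine. Let $T$ be a disc in the strip $0<y<1$, centered at a point of $Q$ on the boundary of $H$. Define the increasing event
$$\mathcal H(H,T)=\{V(H,H\setminus Q)\cap T=\emptyset\}.$$

Suppose that it holds w.h.p. for some choice, and let $\nu$ be the outward normal of $H$. Then w.h.p. it holds for all translates of $(Q,H,T)$ by a fine net covering $\Lambda_{1001h}$, since the number of these is bounded.

Let $e$ be a site of $V=V(D,B)$ that is extreme in direction $\nu$. For one of the translates, $V\subset H$ and $e\in T$. The set $V$ is connected, and by Lemma 1(a) it is vacated in $(V,B)$. If $B$ missed $Q$, we would get $V\subset V(H,H\setminus Q)$, contradicting $\mathcal H$. So $e$ is within distance 10 of $B$. Quarter turns give the other three directions.

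**Step 2. Two ways to obtain $\mathcal H$.** Say that a connected set $F'\subset Q$ *encloses* $T$ if it meets $H^c$ both below and above $T$, and misses all horizontal rays going right from points of $T$. We claim:

> $(\star)$ If $F'$ encloses $T$ and $V((Q\cap H)\cup F',F')$ misses $T$, then $\mathcal H(H,T)$ holds.

Take a path in $F'$ between points of $H^c$ below and above $T$, and close it by a straight segment. This curve winds around $T\cap H$, as the rays show. So the $*$-component $\Pi$ of $T\cap H$ in $H\setminus F'$ lies in the convex hull of the curve, and hence in $Q$.

Let $S=C((Q\cap H)\cup F',F')\cap\Pi$. Then $S\cup H^c$ is admissible for $(H,H\setminus Q)$. A path in $H$ from $H\setminus Q$ to $T$ enters $\Pi$ for the last time from $F'$, and by assumption it then meets $S$. This proves $(\star)$.

Now reveal the void $F$ in the domain $Q$ whose seed is the left side of $Q$. Suppose that $F\subset\{x\le3\}$. We consider two situations.

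**(I)** $F$ encloses $T$. Since $V(Q,F)=F$, claim $(\star)$ gives $\mathcal H(H,T)$.

**(II)** $F$ meets $H^c$ below $T$ and nowhere else, and misses the rays going right from $T$. There are a horizontal slab $\Sigma$ above $T$ and a level $y_1<1$ above $\Sigma$ with $\ell(y_1)<4$. Finally, under the product law and with $F$ regarded as a fixed set, w.h.p. some arc contained in $\Sigma$ crosses an edge of $F$ and later an edge of $H^c$.

In case (II), let $B$ be the part of the line $y=y_1$ in $Q$ that lies to the right of $F$. Put $D=(Q\cap H)\cup F\cup B$, and define $G$ by (1).

Given an arc as described, take a minimal piece of it from an edge of $F$ to an edge of $H^c$. Close this piece to a Jordan curve by going down through $H^c$ and returning through $F$, keeping the part in $H^c$ below level $y_1$. A ray going right from $T\cap H$ meets only the part in $H^c$, with one net downward crossing. The curve is therefore clockwise, and $T\cap H$ lies inside it, to the right of the arc. The seed $B$ lies outside, since its extension to the right avoids the curve. By Lemma 2, $G$ misses $T$.

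The event $G\cap T=\emptyset$ is increasing and depends only on the states off $F$. So it also holds w.h.p. under the favorable law given $F$. Let $\frac12T$ be the concentric disc of half the radius. By Lemma 5, w.h.p. $V(D,F\cup B)$ misses $\frac12T$. Since $F\cup B$ encloses this disc, $(\star)$ gives $\mathcal H(H,\frac12T)$ w.h.p.

It remains to arrange (I) or (II). For dyadic $\sigma<1/100$, consider the initial piece of an arc of $\mathcal A_r$ up to distance $\sigma r$ from its start. Call it *thin* if it lies in a strip of width $\sigma r/1000$, and *fat* otherwise. By the square-root trick and a diagonal argument, along a subsequence one of two alternatives holds. Either thin pieces exist w.h.p. for some $\sigma$, or fat pieces exist w.h.p. for every $\sigma$.

**Step 3. Thin pieces.** Use the square-root trick to fix both ends of the piece to within $\sigma r/1000$. Put $h=\sigma r/2$, and take the $y$-axis along the piece. Then w.h.p. an arc travels upward a distance of about 2 while staying within $1/50$ of a prescribed vertical line. A quarter turn gives the same for an arc traveling rightward.

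Take $x_0=-1/20$. An upward arc along $x=0$ and Lemma 2 give $F\subset\{x\le1/40\}$ w.h.p. Case (II) now holds with

- $\ell(y)=y-1/4$;
- $T$ of center $(1/4,1/2)$ and radius $1/10$;
- $\Sigma=\{|y-3/4|\le1/20\}$ and $y_1=9/10$.

The required arc is a rightward one, running from $x\approx-1/2$ to $x\approx3/2$.

**Step 4. Fat pieces.** Put $h=r/20$ and $x_0=-3$, and use the lattice axes as coordinates. Follow an arc until it leaves the square of half-side $r/8$ around its start. By the square-root trick and (P2), w.h.p. there is such a piece that starts near $(0,-1/2)$ and exits through the top. It crosses $Q$ upward within $|x|\le2.6$. By Lemma 2, $F\subset\{x\le3\}$ w.h.p.

We need a hitting estimate. Fix $\sigma$, and let $s=20\sigma$ be the size of the piece in our units.

> $(\star\star)$ Let $Y\subset Q$ be connected with diameter between $s/20000$ and $s/10000$, and let $\nu'$ be a unit vector. Then w.h.p., uniformly in $Y$ and $\nu'$, some arc crosses an edge of $Y$ and then advances at least $5s$ in direction $\nu'$, staying within $12s$ of $Y$.

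By (P2) and the square-root trick, w.h.p. some arc has a fat initial piece and first reaches distance $10s$ from its start in a direction within $45^\circ$ of $\nu'$. Let $v$ join two sites of $Y$ at maximal distance. The union of the sets $Y+jv$, $j\in\mathbb Z$, is a connected chain within $s/10000$ of a line. Place parallel copies of this chain at spacing about $s/10000$.

A fat piece must cross one of the chains. It therefore crosses an edge of one of a bounded number of translates of $Y$. By the square-root trick, a particular translate is crossed w.h.p. Translating back proves $(\star\star)$.

Now let $X\subset[-3,3]\times[0,1]$ be any compact connected set containing the left side of $Q$. Let $x=\psi(y)$ be the right boundary of its convex hull, so that $\psi$ is concave. We choose data that work for every $F$ close enough to $X$ in the Hausdorff metric.

Suppose first that $(\psi(y_0),y_0)\notin X$ for some $y_0\in(0,1)$. This point is interior to a boundary segment of the hull whose endpoints lie in $X$. Let $\ell$ describe the line of that segment, shifted slightly to the left. Let $T$ be a small disc centered on it at level $y_0$. Case (I) then holds.

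Otherwise $X$ contains the graph of $\psi$ over $(0,1)$. Choose $y_0$ where $\psi$ is differentiable, let $\tau\ge\psi$ be the tangent there, and put
$$\ell(y)=\tau(y)+\frac{y-y_0+a/2}{200}.$$
For small $a>0$, differentiability gives $\ell(y_0-a)<\psi(y_0-a)$. Thus $X$ meets $H^c$ at level $y_0-a$. On the other hand, $\ell\ge\psi+a/1200$ at all levels $y\ge y_0-a/3$.

Let $T$ be a small disc centered on the boundary of $H$ at level $y_0-a/4$. Put $\Sigma=\{|y-y_0|\le a/8\}$ and $y_1=y_0+a/4$, and choose $\sigma$ so that $a/400\le s\le a/200$. The point $(\psi(y_0),y_0)\in X$ is within $s$ of $H^c$. If $F$ is close to $X$, it contains a set $Y$ as in $(\star\star)$ within $s$ of this point. Apply $(\star\star)$ with $\nu'$ the outward normal of $H$. The resulting arc stays in $\Sigma$ and reaches depth $3s$ in $H^c$. So case (II) holds.

The family of sets $X$ is compact, so finitely many of these choices cover all possible $F$. Hence w.h.p. one of finitely many increasing events $\mathcal H$ occurs. By the square-root trick, one of them occurs w.h.p., and Step 1 applies. ∎

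### C. A finite-size criterion

Let $Q_a$ be the square centered at the origin with half-side $ah$ and with sides parallel and perpendicular to $\nu$. Let $\mathcal F$ be the event that some stable subset of $Q_{260}$ contains a $*$-circuit around $Q_{120}$. It is increasing and depends only on the states in $Q_{260}$.

**Proposition 8.** *The event $\mathcal F$ holds w.h.p.*

*Proof.* Let $\Gamma_1,\dots,\Gamma_4$ be consecutive lattice paths following the sides of $Q_{200}$. Let $U_j$ be the union of the first $j$ sides, each enlarged to a rectangle by $20jh$ on all sides. Put $D=\Lambda_{1000h}$. By Proposition 7, $F_1=V(D,\Gamma_1)\subset U_1$ w.h.p.

For $j=2,3$, let $B_j$ be the part of $\Gamma_j$ after its last visit to $F_{j-1}$, and put $F_j=V(D,F_{j-1}\cup B_j)$. By Proposition 7 and the Harris inequality, the set $G$ of (1) lies w.h.p. in the rectangle obtained by enlarging side $j$ by $11h$. Lemma 5 with $T=U_j^c$ gives $F_j\subset U_j$ w.h.p.

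Let $B_4$ be the maximal subpath of $\Gamma_4$ that contains its midpoint and avoids $F_3$. Lemma 5 with $T=Q_{130}$ shows in the same way that $F_4=V(D,F_3\cup B_4)$ misses $Q_{130}$ w.h.p.

The set $F_3\cup B_4$ contains a closed path around $Q_{130}$ inside $Q_{260}$. So the $*$-component $\Pi$ of $Q_{130}$ in the complement of $F_4$ lies in $Q_{260}$. All neighbors of $\Pi$ lie in $\Pi\cup F_4$, so $C(D,F_4)\cap\Pi$ is stable. It contains $\partial F_4\cap\Pi$, which avoids $Q_{120}$ and meets every path from $Q_{120}$ to infinity. Such a set contains a $*$-circuit around $Q_{120}$. ∎

### D. Proof of the Theorem

We use a standard fact [17]. There is $\varepsilon_0>0$ with the following property for site percolation on $\mathbb Z^2$ in which sets at distance at least 3 are independent and each site is open with probability greater than $1-\varepsilon_0$. With probability tending to one as $N\to\infty$, uniformly in the model, $\Lambda_N\setminus\Lambda_{N/2}$ contains an open circuit around the origin that is connected to infinity.

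Suppose that $g<1$ and $\theta(p,g)>0$. By Proposition 8, we can fix $\nu$ and $h$ with $P(\mathcal F)>1-\varepsilon_0$. For $p=1$ this follows by monotonicity from the case $p_c^{DP}<p<1$. Since $P(\mathcal F)$ is a polynomial in $p$ and $g$, the inequality persists in a neighborhood of $(p,g)$.

Translate $\mathcal F$ by a square grid of lattice vectors with spacing about $200h$, aligned with $\nu$. Circuits at adjacent grid points have overlapping interiors and cannot be nested, so they meet or cross. Consequently, there are $\delta_N\to0$ such that the following holds throughout the neighborhood:

> $(\dagger)$ With probability at least $1-\delta_N$, there is a $*$-circuit around the origin in $\Lambda_{N-1}$ that lies in a finite stable set and in an infinite $*$-component of $\mathcal C$.

Such circuits screen their interiors. Indeed, let $\gamma$ be a $*$-circuit in a stable set $S$, and let $S'$ support each of its own sites inside $\gamma$. For a site inside $\gamma$, a neighbor outside $\gamma$ is redundant by (P3). Hence
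$$S\cup(S'\cap\operatorname{int}\gamma)\ \text{ is stable.} \tag{4}$$

*Part (ii).* If $\theta=0$, the $*$-components of $\mathcal C$ are finite stable sets. If $\theta>0$, apply $(\dagger)$ and (4) with $S'=\mathcal C$.

*Part (i).* Let $\theta_N$ be the probability that a $*$-path in $C(\Lambda_N,\emptyset)$ joins the origin to the boundary of $\Lambda_N$. These polynomials decrease to $\theta$. So $\theta$ is upper semicontinuous, and hence continuous wherever it vanishes.

Near a point with $g<1$ and $\theta>0$, apply (4) with $S'=C(\Lambda_N,\emptyset)$. On the event in $(\dagger)$, this set agrees with $\mathcal C$ inside the circuit. Therefore $0\le\theta_N-\theta\le\delta_N$ throughout a neighborhood, and $\theta$ is continuous there too.

The density $\phi$ is the decreasing limit of the polynomials $P(0\in C(\Lambda_N,\emptyset))$. By (ii), for $g<1$ it is also the increasing limit of the probabilities that $0$ lies in a stable subset of $\Lambda_N$. It is thus both upper and lower semicontinuous.

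*Part (iii).* The model at $(p',g')$ dominates the model at $(p,g)$ when $p'\ge p$ and $p'(1-g')\ge p(1-g)$. So $p_c$ is nondecreasing, and for $g<g'<1$,
$$p_c(g)\le p_c(g')\le p_c(g)\,\frac{1-g}{1-g'}.$$
This gives continuity on $[0,1)$.

At $g=1$ we use Theorem 3.3 of [4]. It states that the core is nonempty for $p>p_c^{DP}$, and that for $p<p_c^{DP}$ the probability that the origin survives $n$ steps of parallel culling decays exponentially in $n$. No nonempty finite set is stable at $g=1$, since its site maximizing $2x_1+x_2$ would be unsupported. Hence $p_c(1)=p_c^{DP}$.

Fix $p<p_c^{DP}$. At $g=1$ and for large $n$, all of $\Lambda_n$ is vacated in $(\Lambda_{2n},\emptyset)$ with probability greater than $1-\varepsilon_0$. This event is local, so the bound persists for $g$ near 1. Its translates by $(2n\mathbb Z)^2$ give vacated circuits around the origin almost surely, so $\theta(p,g)=0$. Thus $p_c(g)\to p_c^{DP}$ as $g\to1$. ∎

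## V. Discussion

For $k\le2$, the phase diagram is the one Cao and Schwarz proposed. The transition is continuous along the whole critical line with $g<1$, and the line ends at the discontinuous transition of the spiral model. The discontinuity also gives $\theta(p_c^{DP},g)\ge\theta(p_c^{DP},1)>0$. By part (i), $p_c(g)<p_c^{DP}$ for every $g<1$, so any density of $k$-core vertices strictly lowers the threshold.

The proof explains the role of finite clusters. Anchors are needed to close the corners where voids meet, and they do so within a bounded distance with high probability. The percolating phase can then be assembled from finite stable sets, which persist under a small change of parameters. At $g=1$ this mechanism is absent. For $p<1$, the proofs of parts (i) and (ii) use only (P1)–(P4), so they apply to any eight-neighbor rule in place of the spiral rule for which these properties hold.

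Three questions from [3] remain open. For $k=3$, the spiral and $k$-core rules are incomparable, so the Harris inequality is unavailable, and (P3) and (P4) also fail. The counter-balance rule has range two, and thin circuits need not screen their interiors. Some restriction of this kind may be necessary, since simulations of planar $k$-core models with longer range report a first-order regime [18]. Finally, we have not shown that the critical exponents for $g<1$ are those of ordinary percolation.
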